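\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\poly}{poly}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\HGI}{\textup{\textsc{Exact-CNF-HGI}}}
\newcommand{\kw}[1]{\textbf{#1}}

\title{Small Weight Isomorphisms with Additional Constraints\\
  Can Be Found Without Orbit Shrinking}
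\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Arvind, K\"obler, Kuhnert and Tor\'an showed that it is fixed-parameter
tractable to find an isomorphism between two hypergraphs that moves exactly $k$
vertices and satisfies a CNF formula~$F$ over conditions of the form ``$u$ is
mapped to~$v$''. The parameters are $k$, the number~$|F|$ of variables, and the
hyperedge size~$d$. Their proof combines the theory of primitive permutation
groups with color coding. We give a short, self-contained proof by a bounded
search tree. It uses nothing about permutations beyond cycles and conjugation.
\begin{itemize}
\item The algorithm takes $(d+|F|+k^k)^{\bigO(k)}\poly(N)$ time on inputs of
  size~$N$. The earlier bound is doubly exponential in~$k$.
\item After a change to one loop, it also finds constrained isomorphisms whose
  complexity (Cayley weight) is exactly prescribed.
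\end{itemize}
\end{abstract}

\section{Introduction}

Graph Isomorphism asks for a bijection between the vertices of two graphs that
carries the edges of one onto the edges of the other. It can be solved in
quasipolynomial time~\cite{Ba16}, and it is in \FPT{} for parameters such as
color class size~\cite{FHL80} and treewidth~\cite{LPPS17}.

Side conditions on the bijection change the picture. Lubiw~\cite{Lub81} proved
that the problem becomes \NP-complete if the input may forbid mapping certain
vertices to certain others. Schweitzer~\cite{Schw} considered two graphs on a
common vertex set and restricted the \emph{weight} of the isomorphism, which is
the number of vertices it moves. He gave a $k^{\bigO(k)}\poly(N)$ time algorithm
for weight at most~$k$. Arvind, K\"obler, Kuhnert and Tor\'an~\cite{AKKT17}
extended fixed-parameter tractability to hypergraphs of bounded hyperedge size,
and to automorphisms of weight exactly~$k$.

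In~\cite{AKKT18}, the same authors combined both kinds of condition. Take a
Boolean variable $x_{u,v}$ for each pair $u,v\in V$. A permutation of~$V$ makes
$x_{u,v}$ true precisely when it maps $u$ to~$v$. For a formula $F$ over these
variables, $|F|$ denotes the number of variables that occur in it.
\begin{description}
\item[\normalfont\HGI:] The input consists of hypergraphs $X_1=(V,E_1)$ and
  $X_2=(V,E_2)$ whose hyperedges have at most $d$ vertices, a CNF formula~$F$,
  and $k\in\mathbb{N}$. Find an isomorphism from $X_1$ to~$X_2$ of weight
  exactly~$k$ that satisfies~$F$, or report that there is none.
\end{description}
Their main theorem \cite[Theorem~4.11]{AKKT18} solves this problem in time
$\bigl(d\,(k^k+|F|)!\bigr)^{\bigO(k^2)}\poly(N)$; see also the journal
article~\cite{AKKT21}. The proof first reduces to automorphisms and generates a
group from small automorphisms supplied by~\cite{AKKT17}. It then shrinks the
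orbits of this group, using block systems, bounds on the minimal degree of
primitive groups, and an analysis of linked alternating actions. The remaining
instance has bounded color classes and is solved by a further algorithm
of~\cite{AKKT17} together with color coding. We know of no proof that avoids
orbit shrinking.

In this paper we prove the theorem, with a better time bound, without any of
these tools. We build the support of a solution one vertex at a time. Given a
part~$U$ of the support, we compute a small set of candidates for the next
vertex.

In Section~\ref{sec:atmost}, we consider the permutation that the unknown
solution induces on~$U$. If it is not an isomorphism, a single hyperedge
contains the next vertex. This is a variant of the cycle arguments
of~\cite{Schw,AKKT17}, which branch on transpositions obtained from small vertex
covers or hitting sets. It also gives a short substitute for the enumeration of
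small automorphisms in~\cite{AKKT17}.

In Section~\ref{sec:exact}, we handle the case that the induced permutation is
already an isomorphism. We then exchange the solution for one that moves a
candidate. If the solution maps $U$ to itself, we replace its part outside~$U$,
in the manner of greedy localization (see~\cite{DFRS04}). Otherwise we conjugate
it by an automorphism that fixes the vertices mentioned in~$F$. Such a
conjugation is also used in~\cite{AKKT18}, where the group theory serves to show
that a suitable automorphism exists. Our main observation is that one can be
written down, as the conjugate of one small automorphism by another. Relocating
small supports by conjugation is itself a classical device;
see~\cite[Section~3.3]{DM96}.

In Section~\ref{sec:compl}, we obtain the result of~\cite{AKKT18} on
isomorphisms of exact complexity from the same algorithm. None of the cited
results is used in our proofs.

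\section{Preliminaries}

Permutations act on the right, so $v^{\sigma\tau}=(v^\sigma)^\tau$, and the
notation extends to sets and to families of sets. We write $\supp(\sigma)$ for
the set of vertices moved by~$\sigma$. To \emph{fix} a set always means to fix
each of its elements. For $U\subseteq V$, we identify $\Sym(U)$ with the
permutations of~$V$ that fix $V\setminus U$.

Permutations with disjoint supports commute. The conjugate $\eta^{-1}\sigma\eta$
maps $u^\eta$ to~$v^\eta$ if and only if $\sigma$ maps $u$ to~$v$. In
particular, its support is $\supp(\sigma)^\eta$.

For hypergraphs $X_1=(V,E_1)$ and $X_2=(V,E_2)$, we let
$\Iso(X_1,X_2)=\{\sigma\in\Sym(V)\mid E_1^\sigma=E_2\}$ and
$\Aut(X_1)=\Iso(X_1,X_1)$. Throughout, $d\ge1$ bounds the hyperedge size,
$n=|V|$, and $N$ is the size of the input.

\section{Weight at most \texorpdfstring{$k$}{k}}\label{sec:atmost}

In this section, we show how a hyperedge reveals a new vertex in the support of
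an unknown isomorphism.

\begin{definition}
Let $\sigma\in\Sym(V)$ and $U\subseteq V$. The \emph{induced permutation}
$\sigma_U\in\Sym(U)$ maps each $u\in U$ to the first of the vertices
$u^\sigma,u^{\sigma^2},\dots$ that lies in~$U$.
\end{definition}

For example, $\sigma=(1\,2\,3\,4\,5)$ and $U=\{1,4\}$ give $\sigma_U=(1\,4)$ and
$\sigma\sigma_U^{-1}=(1\,2\,3)(4\,5)$.

\begin{lemma}\label{lem:cut}
Let $\alpha=\sigma\sigma_U^{-1}$. Then
\begin{enumerate}
\item[(a)] every cycle of $\alpha$ contains at most one vertex of~$U$, and
\item[(b)] $\alpha$ and $\sigma$ move the same vertices outside~$U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut the cycles of $\sigma$ in front of every vertex of~$U$. This produces
segments $u,y_1,\dots,y_m$ with $u\in U$, $m\ge0$ and $y_1,\dots,y_m\notin U$.
The last vertex of such a segment is mapped by $\sigma$ to $u^{\sigma_U}$, and
hence by $\alpha$ to~$u$. As $\sigma_U$ fixes the~$y_i$, the segment is a cycle
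of~$\alpha$. The cycles of $\sigma$ that avoid $U$ are cycles of $\alpha$ as
well. Both statements follow.
\end{proof}

A \emph{conflict} of $\rho\in\Sym(V)$ is a member of the symmetric difference of
$E_1$ and $E_2^{\rho^{-1}}$. Thus $\rho\in\Iso(X_1,X_2)$ if and only if $\rho$
has no conflict. For each $\rho\in\Sym(U)$ that has a conflict, choose a
conflict~$e$ with $|e\cap U|$ as small as possible, and let $C(U)$ be the union
of the chosen conflicts. This set has at most $d\,|U|!$ vertices and can be
computed in $|U|!\poly(N)$ time.

\begin{lemma}\label{lem:conflict}
If $\sigma\in\Iso(X_1,X_2)$ and $\sigma_U\notin\Iso(X_1,X_2)$, then $\sigma$
moves a vertex of $C(U)\setminus U$.
\end{lemma}
\begin{proof}
Let $e$ be the conflict chosen for $\rho=\sigma_U$, and let
$\alpha=\sigma\rho^{-1}$. Then $\alpha$ maps $E_1$ onto $E_2^{\rho^{-1}}$, so
these two families contain equally many members of the orbit
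$\{e^{\alpha^i}\mid i\ge0\}$. As $e$ belongs to exactly one of the two families,
the orbit contains a second conflict $f=e^{\alpha^i}\ne e$.

Suppose that $\sigma$ fixes $e\setminus U$. By Lemma~\ref{lem:cut}(b), so
does~$\alpha^i$. Since $f\ne e$, it follows that $\alpha^i$ moves some vertex of
$e\cap U$. By Lemma~\ref{lem:cut}(a), every vertex of $U$ that is moved by
$\alpha^i$ is mapped out of~$U$. Hence $|f\cap U|<|e\cap U|$, contrary to the
choice of~$e$.
\end{proof}

Branching on $C(U)$ yields all the small automorphisms that we will need.

\begin{lemma}\label{lem:list}
Given a hypergraph $X$ and $k\ge2$, one can compute in
$(dk^k)^{\bigO(k)}\poly(N)$ time a list $L$ of automorphisms of weight at
most~$k$ with the following property. For every $\pi\in\Aut(X)$ of weight at
most~$k$ and every $v\in\supp(\pi)$, there is a $\gamma\in L$ with
$v^\gamma=v^\pi$ and $\supp(\gamma)\subseteq\supp(\pi)$.
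\end{lemma}
\begin{proof}
Take $X_1=X_2=X$. Start from all two-element subsets of~$V$, and pass from each
set $U$ with $|U|<k$ to the sets $U\cup\{w\}$ with $w\in C(U)\setminus U$. At
most $n^2k(d\,k!)^k$ sets are reached. For each reached set~$U$, put all
automorphisms that lie in $\Sym(U)$ into~$L$.

Given $\pi$ and~$v$, let $U$ be maximal among the reached sets with
$\{v,v^\pi\}\subseteq U\subseteq\supp(\pi)$. If $\pi_U$ were not an
automorphism, Lemma~\ref{lem:conflict} would give a vertex
$w\in C(U)\setminus U$ in $\supp(\pi)$. Then $|U|<k$, and $U\cup\{w\}$ would
contradict maximality. So $\gamma=\pi_U$ is in~$L$, and it has the required
properties.
\end{proof}

\section{Exact weight}\label{sec:exact}

We now turn to \HGI. A \emph{solution} is an isomorphism from $X_1$ to $X_2$ of
weight exactly~$k$ that satisfies~$F$. Let $T$ be the set of vertices mentioned
in~$F$, so that $|T|\le2|F|$.

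\begin{definition}
Let $A\subseteq U\subseteq V$. An automorphism $\gamma$ of $X_1$ is an
\emph{exit} for $(U,A)$ if $\supp(\gamma)\cap(T\cup U)\subseteq A$ and
$a^\gamma\notin U$ for some $a\in A$.
\end{definition}

The next lemma takes the place of orbit shrinking. It says that an arbitrary
exit can be used to steer a solution.

\begin{lemma}\label{lem:exit}
Let $\sigma$ be a solution and let $U\subseteq\supp(\sigma)$ be such that
$\rho=\sigma_U$ is in $\Iso(X_1,X_2)$. Put $\alpha=\sigma\rho^{-1}$ and
$A=U\cap\supp(\alpha)$. Suppose that $\gamma$ is an exit for $(U,A)$ and that
$\sigma$ fixes $(T\cup\supp(\gamma))\setminus U$. Then some conjugate of
$\sigma$ is a solution that moves all vertices of~$U$ and a vertex of
$\supp(\gamma)\setminus U$.
\end{lemma}
\begin{proof}
Both $\alpha$ and $\gamma$ are automorphisms of~$X_1$, and hence so is
\[
  \eta=\alpha^{-1}\gamma\alpha .
\]
We first check that its support $\supp(\gamma)^\alpha$ avoids $T\cup U$. Let
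$z\in\supp(\gamma)$. If $z\in U$, then $z\in A$, and Lemma~\ref{lem:cut} shows
that $z^\alpha$ lies in $\supp(\sigma)\setminus U$, which is disjoint from~$T$.
If $z\notin U$, then $z\notin T$ because $\gamma$ is an exit, and $z^\alpha=z$
by Lemma~\ref{lem:cut}(b).

Now let $\sigma'=\eta^{-1}\sigma\eta$. As $\eta$ fixes~$U$, it commutes
with~$\rho$, so $\sigma'=(\eta^{-1}\alpha\eta)\rho$ is in $\Iso(X_1,X_2)$. As
$\eta$ fixes~$T$, every variable of $F$ has the same value under $\sigma'$ as
under~$\sigma$. The support $\supp(\sigma)^\eta$ of $\sigma'$ has size $k$ and
contains~$U$. Finally, choose $a\in A$ with $a^\gamma\notin U$. Then $a^\gamma$
lies in $\supp(\gamma)\setminus U$ and is therefore fixed by~$\alpha$. Since
$a^\alpha\in\supp(\sigma)$, the support of $\sigma'$ contains
$a^{\alpha\eta}=a^{\gamma\alpha}=a^\gamma$.
\end{proof}

The algorithm first uses recursion to collect disjoint automorphisms of each
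smaller weight. It then grows the possible supports, starting from every single
vertex. All families $\UU_i$ are initially empty.

\medskip
\noindent\begin{minipage}{\textwidth}
\hrule\smallskip
\textbf{Algorithm 1:} $\texttt{ExactIso}(X_1,X_2,k,F)$
\smallskip\hrule\smallskip
\begin{tabular}{@{}r@{\quad}l@{}}
  & \kw{Input:} An instance of \HGI\\
  & \kw{Output:} A solution, or $\bot$ if there is none\\
1 & \kw{if} $k\le1$ \kw{then return} $\id$ if it is a solution, and $\bot$
    otherwise\\
2 & $T\gets$ the vertices mentioned in $F$;\quad $B\gets T$\\
3 & \kw{for} $j=2,\dots,k-1$ \kw{repeat} $k$ \kw{times}\\
4 & \quad $\beta\gets
    \texttt{ExactIso}\bigl(X_1,X_1,j,\bigwedge_{v\in B}x_{v,v}\bigr)$\\
5 & \quad \kw{if} $\beta\ne\bot$ \kw{then} $B\gets B\cup\supp(\beta)$\\
6 & $L\gets$ the list of Lemma~\ref{lem:list} for $X_1$ and $k$\\
7 & $\UU_1\gets\{\{v\}\mid v\in V\}$\\
8 & \kw{for} $i=1,\dots,k-1$ \kw{and each} $U\in\UU_i$ \kw{do}\\
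9 & \quad $W\gets B\cup C(U)$\\
10 & \quad \kw{for each} $A\subseteq U$ such that $L$ contains an exit for
     $(U,A)$ \kw{do}\\
11 & \qquad choose one such exit and add its support to $W$\\
12 & \quad add $U\cup\{w\}$ to $\UU_{i+1}$ for each $w\in W\setminus U$\\
13 & \kw{for each} $U\in\UU_k$ \kw{and} $\sigma\in\Sym(U)$ \kw{do}\\
14 & \quad \kw{if} $\sigma$ is a solution \kw{then return} $\sigma$\\
15 & \kw{return} $\bot$
\end{tabular}
\smallskip\hrule
\end{minipage}
\medskip

\begin{theorem}\label{thm:main}
\HGI{} is solved by Algorithm~1 in $(d+|F|+k^k)^{\bigO(k)}\poly(N)$ time.
\end{theorem}
\begin{proof}
We use induction on~$k$. No permutation has weight~$1$, so line~1 is correct.
Let $k\ge2$. The algorithm returns a permutation only after checking that it is
a solution, so it remains to show that it finds a solution if one exists. In
that case some member of $\UU_1$ lies in the support of a solution. The
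following claim carries this property from $\UU_1$ up to~$\UU_k$, and then
lines~13--14 succeed.

\begin{claim}
Let $i<k$, let $U\in\UU_i$ be contained in the support of a solution~$\sigma$,
and let $W$ be the set used for $U$ on line~12. Then some solution moves all
vertices of $U$ and a vertex of $W\setminus U$.
\end{claim}

We may assume that $\sigma$ fixes $W\setminus U$, as otherwise $\sigma$ itself
will do. Since $C(U)\subseteq W$, Lemma~\ref{lem:conflict} shows that
$\rho=\sigma_U$ is in $\Iso(X_1,X_2)$. Hence $\alpha=\sigma\rho^{-1}$ is an
automorphism of~$X_1$. Let $A=U\cap\supp(\alpha)$. By Lemma~\ref{lem:cut}(b),
\begin{equation}\label{eq:supp}
  \supp(\alpha)=A\cup(\supp(\sigma)\setminus U),
  \quad\text{and}\quad
  \supp(\sigma)\setminus U\ \text{ avoids }\ W\supseteq B\supseteq T.
  \tag{$*$}
\end{equation}

\begin{description}
\item[Case 1: $A\ne\varnothing$.]
Let $a\in A$. By~\eqref{eq:supp}, $\alpha$ has weight at most $k$ and
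$\supp(\alpha)\cap(T\cup U)=A$. By Lemma~\ref{lem:cut}(a), $a^\alpha\notin U$.
So the member of $L$ that Lemma~\ref{lem:list} provides for $\alpha$ and $a$ is
an exit for $(U,A)$. Consequently, line~11 adds the support of some exit
$\gamma$ for $(U,A)$ to~$W$. Then $\sigma$ fixes
$(T\cup\supp(\gamma))\setminus U$, and Lemma~\ref{lem:exit} gives the desired
solution.

\item[Case 2: $A=\varnothing$.]
By~\eqref{eq:supp}, $\alpha$ fixes $B$ and has weight $j=k-i$, so $2\le j<k$. As
$B$ only grows, $\alpha$ is a solution for each of the $k$ recursive calls made
for this~$j$. By induction, all these calls return automorphisms of weight~$j$.
Their supports are pairwise disjoint subsets of $B\setminus T$. Since $|U|<k$,
one of these automorphisms, say~$\beta$, fixes~$U$.

Both $\alpha$ and $\beta$ fix $T\cup U$, so the isomorphism $\beta\rho$ agrees
with $\sigma=\alpha\rho$ on this set. Therefore it satisfies $F$ and moves all
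vertices of~$U$. Outside $U$ it agrees with~$\beta$. Thus its support is
$U\cup\supp(\beta)$, which has size $i+j=k$, and
$\supp(\beta)\subseteq W\setminus U$.
\end{description}
This proves the claim.

For the time bound, let $q=d+|F|+k^k$, with $F$ and $k$ taken from the initial
call. Each call makes at most $k^2$ recursive calls, and the recursion depth is
less than~$k$, so there are $k^{\bigO(k)}$ calls altogether. Each call adds at
most $k^3$ vertices to the set~$B$ that it starts with, so $|B|\le2|F|+k^4$ in
all calls. This gives
\[
  |W|\le 2|F|+k^4+d\,k!+k2^k\le q^{\bigO(1)}
  \qquad\text{and}\qquad
  |\UU_i|\le n\,q^{\bigO(k)} .
\]
Computing $L$ takes $q^{\bigO(k)}\poly(N)$ time, and so does processing one
set~$U$. The total is $q^{\bigO(k)}\poly(N)$.
\end{proof}

Our bound is within the bound $\bigl(d\,(k^k+|F|)!\bigr)^{\bigO(k^2)}\poly(N)$
of~\cite{AKKT18}. This remains true if $N$ counts only the hypergraphs, because
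$F$ has at most $4^{|F|}$ distinct clauses. The graph and automorphism versions
of the theorem are the special cases $d=2$ and $X_1=X_2$.

\section{Exact complexity}\label{sec:compl}

The \emph{complexity} of a permutation is the least number of transpositions
needed to express it, which equals the sum of $\ell-1$ over its cycle
lengths~$\ell$. It is thus invariant under conjugation and additive over
permutations with disjoint supports. In~\cite[Section~6]{AKKT18}, isomorphisms
of complexity exactly~$t$ are found in $(dt)^{\bigO(t^2)}\poly(N)$ time by a
separate algorithm based on cycle patterns. Algorithm~1 covers this problem too.

\begin{corollary}
In $(d+|F|+t^t)^{\bigO(t)}\poly(N)$ time one can find an isomorphism from $X_1$
to $X_2$ of complexity exactly~$t$ that satisfies~$F$, or determine that there
is none.
\end{corollary}
\begin{proof}
A permutation of complexity $t$ has weight at most~$2t$, so we try each
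$k\le2t$ and require a solution to have both weight $k$ and complexity~$t$. Let
line~3 run over all pairs $(j,s)$ with $1\le s<j<k$, and let line~4 ask for
weight $j$ and complexity~$s$. Lemma~\ref{lem:exit} still holds, since it
produces a conjugate of~$\sigma$. In Case~2, take $\beta$ from the calls made
for the weight and complexity of~$\alpha$. The supports of $\alpha$ and $\beta$
both avoid that of~$\rho$, so $\beta\rho$ has the same complexity as
$\alpha\rho=\sigma$. The number of recursive calls per call and the term $k^4$
in the bound on~$|B|$ each grow by a factor of at most~$k$, which does not
affect the time bound.
\end{proof}

\end{document}
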